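\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill $\square$\medskip}

\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\fm{{\mathfrak m}}
\def\sM{{\sf M}}
\def\sT{{\sf T}}
\def\sfv{{\sf v}}
\def\sfw{{\sf w}}
\def\sfx{{\sf x}}
\def\Ext{\operatorname{Ext}}
\def\GL{\operatorname{GL}}
\def\rank{\operatorname{rank}}
\def\pr{\operatorname{pr}}
\def\spn{{\sf span}}

\begin{document}

\title[3-Calabi-Yau algebras on four generators]{Quadratic 3-Calabi-Yau algebras on four generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Calabi-Yau algebras, superpotentials, quadratic algebras, point modules, determinantal quartics.}
\subjclass{16E65, 16S37, 16S38, 16U10}

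\begin{abstract}
Let $V$ be an $n$-dimensional vector space over an algebraically closed field of any characteristic, $\sfw\in V^{\otimes 3}$ a cyclically invariant tensor, and $J(\sfw)$ its Jacobian algebra. Mori and Smith determined when $J(\sfw)$ is 3-Calabi-Yau for $n=3$. We do this for $n=4$: $J(\sfw)$ is 3-Calabi-Yau if and only if there are no non-zero subspaces $P,Q\subseteq V^*$ with $\dim P+\dim Q=n$ and $\sfw(P,Q,-)=0$, and in that case it is a domain. For every $n\ge 4$ we give an explicit dense Zariski-open set of $\sfw$ for which $J(\sfw)$ is a 3-Calabi-Yau domain. The criterion above also holds for $n=3$, but fails for each $n\ge5$. For each $n\ge 6$ there is a 3-Calabi-Yau $J(\sfw)$ having zero divisors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Bocklandt \cite{B} showed that graded 3-Calabi-Yau algebras generated in degree one come from superpotentials. The converse problem is to decide which superpotentials give 3-Calabi-Yau algebras. For connected algebras it was solved by Mori and Smith \cite{MS} for cubic potentials in three variables, and by Mori and Ueyama \cite{MU} for quartic potentials in two variables. Those are the two cases in which the Calabi-Yau algebras have polynomial growth, so that the results of Artin, Tate, and Van den Bergh apply. Here we solve the problem for cubic potentials in four variables, where the algebras grow exponentially.

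\subsection{}
The base field $k$ is algebraically closed, of arbitrary characteristic. We fix a vector space $V$ of dimension $n\ge 3$ and write $U=V^*$. The tensor algebra $TV$ is graded by $\deg(V)=1$. Elements of $V^{\otimes m}$ are regarded as $m$-linear forms on $U$. We use the same letter for a subspace of $U$ and its image in $\PP(U)$.

\subsection{Calabi-Yau algebras}
A graded algebra $A$ is {\sf 3-Calabi-Yau}, or 3-CY, if it has a finite resolution by finitely generated projective bimodules, $\Ext^i_{A^e}(A,A^e)=0$ for $i\ne3$, and $\Ext^3_{A^e}(A,A^e)$ is isomorphic to a shift of the bimodule $A$. No growth condition is imposed.

\subsection{Jacobian algebras}
Call $\sfw\in V^{\otimes3}$ {\sf cyclic} if $\sfw(p,q,r)=\sfw(q,r,p)$ for all $p,q,r\in U$. The letter $\sfw$ always denotes a cyclic tensor. We define
$$
r_p:=\sfw(p,-,-)\in V^{\otimes 2},\qquad R:=\{r_p\mid p\in U\},\qquad J(\sfw):=TV/(R).
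$$
Write $[abc]:=abc+bca+cab$ for $a,b,c\in V$, and extend linearly. The algebra defined by the cyclic partial derivatives of an arbitrary $\sfv\in V^{\otimes3}$ is $J([\sfv])$, so nothing is lost by considering only cyclic tensors.

\subsubsection{}
The classification in \cite{MS} can be summarized as follows.

\begin{thm}\cite[Thm.~1.5, Cor.~1.6]{MS}\label{thm.MS}
Suppose $n=3$, $\operatorname{char}k\ne2,3$, and $\sfw\ne0$. The algebra $J(\sfw)$ is 3-CY exactly when $R$ contains no tensor of rank one, and exactly when it is a domain.
\end{thm}

\subsection{The classification}
For $p,q\in U$ let
$$
p\cdot q:=\sfw(p,q,-)\in V .
$$
We say $\sfw$ is {\sf stable} if there are no non-zero subspaces $P,Q\subseteq U$ such that
$$
P\cdot Q=0\qquad\hbox{and}\qquad \dim P+\dim Q=n .
$$

\begin{thm}\label{thm.main}
Suppose $n=4$. Then $J(\sfw)$ is 3-Calabi-Yau if and only if $\sfw$ is stable. When this is so, $J(\sfw)$ is a domain.
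\end{thm}

Table \ref{main.table} makes the theorem explicit. The {\sf rank} of $p\in U$ means the rank of the bilinear form $r_p$, and $p^+:=\{q\in U\mid p\cdot q=0\}$. The tensors that fail to be 3-CY are precisely those having, in some basis, one of the four forms in the last column (Lemma \ref{lem.forms}).

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||l|l|}
\hline
Points of $\PP(U)=\PP^3$ & $J(\sfw)$ & Form of $\sfw$ \\
\hline\hline
 & & $\lambda z^3+\sfw'(x,y,u)$, or\\
some point has rank $\le1$ & never CY & $[zx^2]+\sfw'(x,y,u)$, or\\
 & & $[zxy]+\sfw'(x,y,u)$\\
\hline
all have rank $\ge2$, and two points & never CY & $[e(ac-cb)]+\sfw'(a,b,c)$, where\\
$p$ of rank 2 have the same $p^+$ & & no word in $\sfw'$ contains $ab$\\
\hline
all other cases & a CY domain & \\
\hline
\end{tabular}
\end{center}
\vskip .1in
\caption{The algebras $J(\sfw)$ on four generators.}
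\label{main.table}
\end{table}

\subsubsection{Comparison with $n=3$}
When $n=3$, stability says that every point has rank $\ge2$, so the statement of Theorem \ref{thm.main} is again true. That case is not new; see \cite{MS}, which rests on \cite[Thm.~1]{ATV1} and \cite[Thm.~3.9]{ATV2}.

The middle row of Table \ref{main.table} has no counterpart for $n=3$, and it is not empty. Let $U$ be the space of $2\times2$ matrices and $\sfw(p,q,r)=\operatorname{tr}(pqr)$. Every point has rank 2 or 4, but $P\cdot Q=0$ if $P$ consists of the matrices that kill a given line and $Q$ of those with image in that line.

\subsubsection{Effectiveness of the classification}\label{ssect.M}
Fix a basis $\sfx=(x_1,\ldots,x_n)^\sT$ for $V$, and let $\sM$ be the matrix with entries in $V$ such that $\sfw=\sfx^\sT\sM\sfx$. Stability means that $\sM$ cannot be made block triangular by row and column operations over $k$. This gives a finite test when $n=4$. If $\det\sM(p)=0$ for all $p\in U$, then $J(\sfw)$ is not 3-CY (Lemma \ref{lem.det}). Otherwise choose $p_0$ with $\sM(p_0)$ invertible. Then $\sfw$ is stable if and only if the matrices $\sM(p_0)^{-1}\sM(p)$, $p\in U$, have no common non-zero proper invariant subspace. By Burnside's theorem, $J(\sfw)$ is 3-CY if and only if these matrices generate $M_4(k)$.

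\subsection{The method of proof}
A {\sf chain} for $\sfw$ is a sequence $(p_i)_{i\in\ZZ}$ of elements of $U$, all of rank $n-1$, such that $p_i\cdot p_{i+1}=0$ for all $i$. The following result, proved in \S\ref{sect.chains}, takes the place of the Artin-Tate-Van den Bergh criterion.

\begin{thm}\label{thm.chain}
Suppose $n\ge4$. If $\sfw$ has a chain, then $J(\sfw)$ is a 3-Calabi-Yau domain.
\end{thm}

A chain determines a $\ZZ$-indexed point module. We show that the non-commutative deformation ring of this module is a domain, and that each homogeneous component of $J(\sfw)$ embeds in it.

Now let $n=4$. In \S\ref{sect.unstable} we show that $J(\sfw)$ is not 3-CY if $\sfw$ is not stable. In \S\ref{sect.stable} we use the geometry of the quartic surface $\det\sM=0$ to show that, after enlarging $k$, every stable $\sfw$ has a chain.

\subsection{Some consequences}

\subsubsection{}
When $n=4$ the 3-CY tensors form a Zariski-open set, because the pairs $(P,Q)$ vary in a projective variety. For larger $n$ we have the following, in which negative dimension means empty.

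\begin{thm}\label{thm.generic}
Suppose $n\ge4$ and
\begin{equation}\label{eq.generic}
\dim\{p\in\PP(U)\mid \rank(p)\le n-j\}\;\le\; n-2-j\qquad\hbox{for } 2\le j\le n-1.
\end{equation}
Then $J(\sfw)$ is a 3-Calabi-Yau domain. Condition (\ref{eq.generic}) defines a dense Zariski-open subset of the space of cyclic tensors.
\end{thm}

\subsubsection{}
Four is the largest value of $n$ for which Theorem \ref{thm.main} is true.

\begin{thm}\label{thm.sharp}
For each $n\ge5$ there is a $\sfw$ that is not stable although $J(\sfw)$ is 3-CY. For each $n\ge6$ there is a 3-CY algebra $J(\sfw)$ that is not a domain.
\end{thm}

These algebras grow exponentially, so they do not bear on the conjecture that Artin-Schelter regular algebras of finite GK-dimension are domains (see \cite{RR}). We do not obtain a classification for $n\ge5$.

\subsection{Earlier work}
Iyudu and Shkarin \cite{IS} list the potential and twisted potential algebras up to isomorphism in the two cases of polynomial growth. Berger and Solotar \cite{BS} give a Hilbert series criterion for all $n$, assuming that $J(\sfw)$ is Koszul. Dubois-Violette and Torrecillas \cite{DT} treat alternating $\sfw$ for $n\le7$; when $n=4$ all such $\sfw$ are degenerate.

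The closest results we know of are due to Conca, Rossi, and Valla \cite{CRV}; see also \cite[\S3]{C}. They concern the commutative apolar algebra of a cubic form in characteristic zero. After Koszul duality, they give the Calabi-Yau assertions of Theorems \ref{thm.main} and \ref{thm.chain} for {\it symmetric} $\sfw$, and show that a generic symmetric $\sfw$ is 3-CY. Caviglia extended their classification to symmetric tensors with $n=5$ (see \cite{C}). Our definition of a chain is modelled on their hypothesis. In the symmetric case every chain has period two, and the middle row of Table \ref{main.table} does not occur.

The use of sequences of points comes from \cite{ATV1}, and non-commutative deformations of modules are due to Laudal \cite{L}.

\section{Preliminaries}

\subsection{Notation}
We write $A=J(\sfw)$, and $x_1^*,\ldots,x_n^*$ for the basis dual to $\sfx$. Because $\sfw$ is cyclic, $r_{x_j^*}$ is the $j^{\rm th}$ entry of both $\sM\sfx$ and $\sfx^\sT\sM$. The spaces
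$$
p^+=\{q\mid p\cdot q=0\}\qquad\hbox{and}\qquad p^-:=\{q\mid q\cdot p=0\}
$$
are the kernels of $\sM(p)$ and $\sM(p)^\sT$. They are also the kernels of the form $r_p$ in its first and second arguments, respectively. Both have dimension $n-\rank(p)$. Reversing the order of the factors in $\sfw$ interchanges $p^+$ and $p^-$ and preserves stability. This is what ``by symmetry'' will refer to.

We identify a column $f\in A^n$ with the linear map $V\to A$, $x_j\mapsto f_j$. For $r=\sum v\otimes v'$ we put $r(f):=\sum vf(v')$. The entries of $\sM f$ are the elements $r_{x_j^*}(f)$.

\subsection{The resolution of the trivial module}
Consider the complex of right modules
\begin{equation}\label{eq.res}
0\to A(-3)\xrightarrow{\;\sfx\;}A(-2)^n\xrightarrow{\;\sM\;}A(-1)^n\xrightarrow{\;\sfx^\sT\;}A\to k\to0 .
\end{equation}
It is always exact at its last three non-zero terms, because the entries of $\sfx^\sT\sM$ span $R$. The next result is well known (\cite{B}, \cite[\S2]{BS}). We recall the argument to show that the characteristic is irrelevant.

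\begin{prop}\label{prop.exact}
$A$ is 3-CY if and only if (\ref{eq.res}) is exact. In that case $r_p\neq0$ for all $p\ne0$, and $RV\cap VR=k\sfw$.
\end{prop}
\begin{pf}
($\Rightarrow$) By \cite[Lem.~1.2]{RRZ}, $A$ has global dimension 3 and $\Ext^*_A(k,A)$ is one-dimensional, concentrated in cohomological degree 3. The dual of the minimal resolution of $k_A$ is therefore a shift of the minimal resolution of ${}_Ak$. Both begin $A(-2)^{\dim R}\to A(-1)^n\to A$. It follows that $\dim R=n$ and that the kernel of $\sM$ is free on one generator of degree 3. That generator must be $\sfx$. Exactness in degree 3 says that $RV\cap VR=k\sfw$.

($\Leftarrow$) Write $\sfw=\sum w_{jlm}x_jx_lx_m$. There is a complex of free bimodules, with bases $\{\omega\}$, $\{\rho_j\}$, $\{e_l\}$, $\{1\otimes1\}$, given by
$$
\omega\mapsto\sum_j(x_j\rho_j-\rho_jx_j),\qquad
\rho_j\mapsto\sum_{l,m}w_{jlm}(e_lx_m+x_le_m),\qquad
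e_l\mapsto x_l\otimes1-1\otimes x_l .
$$
Augment it by the multiplication $A\otimes A\to A$. Applying $k\otimes_A-$ gives (\ref{eq.res}) up to signs, so it is a resolution of $A$ by the graded Nakayama lemma. It is self-dual because $\sfw$ is cyclic. Hence $A$ is 3-CY.
\end{pf}

In particular, extending the base field does not affect the 3-CY property. We also need the following instance of a standard semicontinuity argument (cf.~\cite[Ch.~6]{PP}).

\begin{lem}\label{lem.generize}
Let $\mathcal W$ be an affine space of cyclic tensors. If $J(\sfw)$ is 3-CY for some $\sfw\in\mathcal W$, then the Jacobian algebra of the generic point of $\mathcal W$ is 3-CY over $k(\mathcal W)$.
\end{lem}
\begin{pf}
Let $\cO$ be the local ring of $\mathcal W$ at $\sfw$, and $B$ the Jacobian algebra over $\cO$ of the universal tensor. Let $d\ge1$ and suppose $B_j$ is free over $\cO$ for $j<d$. The complex of finite free modules $0\to B_{d-3}\to B_{d-2}^n\to B_{d-1}^n$ is exact modulo the maximal ideal. It is therefore split exact, and its cokernel $B_d$ is free. By induction, (\ref{eq.res}) is exact for $B$, and hence for $B\otimes k(\mathcal W)$.
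\end{pf}

\subsection{The scheme $\Gamma$}
Let $X\subseteq\PP(U)$ be the subscheme $\det\sM(p)=0$, and let $\Gamma\subseteq\PP(U)\times\PP(U)$ be the subscheme $p\cdot q=0$. Both projections $\pr_1$ and $\pr_2$ map $\Gamma$ onto $X$. Since $\Gamma$ is cut out by $n$ equations, its components have dimension $\ge n-2$.

Near a point of rank $n-1$, the matrix $\sM$ is equivalent to $\operatorname{diag}(1,\ldots,1,\det\sM)$. Hence {\it over the points of rank $n-1$ each projection $\Gamma\to X$ is an isomorphism of schemes}.

\begin{lem}\label{lem.orbit}
Suppose $k$ is uncountable. Let $Z_i$, $i\in\ZZ$, be irreducible closed subsets of $\Gamma$ such that $\pr_2(Z_{i-1})=\pr_1(Z_i)$ and each $\pr_1(Z_i)$ contains a point of rank $n-1$. Then $\sfw$ has a chain.
\end{lem}
\begin{pf}
Each $Z_i$ is the graph of a birational map $\pr_1(Z_i)\dashrightarrow\pr_1(Z_{i+1})$. Outside a countable union of proper closed subsets of $\pr_1(Z_0)$, all forward and backward images of a point are defined and have rank $n-1$.
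\end{pf}

\section{The algebra $J(\sfw)$ when $\sfw$ has a chain}\label{sect.chains}

In this section $n\ge4$ and $(p_i)$ is a chain.

\subsection{}
Let $V_i\subseteq V$ be the kernel of $p_i$, and choose $t_i\in V$ with $p_i(t_i)=1$. Since $p_i^\pm=kp_{i\pm1}$,
\begin{equation}\label{eq.onto}
\hbox{the map $U\to V$, $q\mapsto q\cdot p_i$, has kernel $kp_{i-1}$ and image $V_{i+1}$.}
\end{equation}
For the same reason, if $v_1,\ldots,v_{n-1}$ is any basis for $V_i$, then
\begin{equation}\label{eq.rho}
r_{p_{i-1}}=\sum_{j=1}^{n-1}v_j\otimes v_j',\qquad\hbox{where $v'_1,\ldots,v'_{n-1}$ is a basis for $V_{i-2}$.}
\end{equation}

\subsection{Deforming the chain}
A {\sf coefficient ring} is a quotient of a non-commutative power series ring $k\langle\!\langle y_1,\ldots,y_m\rangle\!\rangle$ by a proper closed ideal. We write $\fm$ for its maximal ideal. A {\sf lift} of $p_i$ to a coefficient ring $F$ is a linear map $\xi:V\to F$ such that $\xi\equiv p_i$ modulo $\fm$ and $\xi(t_i)=1$.

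For $r=\sum v\otimes v'$ put $r(\xi,\eta):=\sum\xi(v)\eta(v')$. The pair $(\xi,\eta)$ is {\sf compatible} if $r(\xi,\eta)=0$ for all $r\in R$. If we view $\xi$ and $\eta$ as columns, this is equivalent to $\sM(\xi)\eta=0$, and also to $\xi^\sT\sM(\eta)=0$. A {\sf lift of the chain} is a sequence of lifts $\xi_i$ of $p_i$ in which every pair $(\xi_i,\xi_{i+1})$ is compatible.

\begin{lem}\label{lem.extend}
A compatible pair of lifts $(\xi_i,\xi_{i+1})$ of $(p_i,p_{i+1})$ extends uniquely to a lift of the chain.
\end{lem}
\begin{pf}
Modulo $\fm$ the matrix $\sM(\xi_{i+1})$ has rank $n-1$, so row and column operations over $F$ bring it to the form $\operatorname{diag}(1,\ldots,1,h)$. It is annihilated by the row $\xi_i^\sT$, which is non-zero modulo $\fm$, so $h=0$. The columns it annihilates therefore form a free module of rank one whose generator reduces to a non-zero multiple of $p_{i+2}$. Exactly one of those columns takes the value 1 at $t_{i+2}$, and this is $\xi_{i+2}$. Interchanging rows and columns gives $\xi_{i-1}$. Now repeat.
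\end{pf}

\subsubsection{The ring $F$}
Let $T_i$ be the completed tensor algebra on $V_i$, and $\xi$ the lift of $p_i$ to $T_i$ that is the identity on $V_i$. Lifts of $p_i$ to a coefficient ring correspond to local homomorphisms from $T_i$ to that ring.

Choose a complement $W$ to $kp_{i-1}$ in $U$. The conditions
$$
r_q(\xi,\eta)=0\quad(q\in W),\qquad \eta(t_{i+1})=1
$$
form a square linear system for $\eta:V\to T_i$. By (\ref{eq.onto}) its matrix is invertible modulo $\fm$. So it has a unique solution $\eta$, which is a lift of $p_{i+1}$, and the solution remains unique after any local homomorphism to a coefficient ring. Define
$$
\rho:=r_{p_{i-1}}(\xi,\eta)=\sum_j v_j\,\eta(v_j')\in T_i,\qquad F_i:=T_i/I,
$$
where $I$ is the closed ideal generated by $\rho$.

By construction, local homomorphisms from $F_i$ to a coefficient ring correspond to compatible pairs of lifts of $(p_i,p_{i+1})$. By Lemma \ref{lem.extend} they correspond to lifts of the chain. Thus all the $F_i$ represent the same functor. We identify them with a single ring $F$, and from now on $(\xi_i)_{i\in\ZZ}$ denotes the universal lift of the chain to $F$. Note that $\xi_i(V_i)$ spans $\fm/\fm^2$ for every $i$, and that $\dim\fm/\fm^2\ge n-2$.

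\begin{lem}\label{lem.F}
Adopt the notation in (\ref{eq.rho}).
\begin{enumerate}
\item $F$ is a domain.
\item If $u_j\in F$ and $\sum_j\xi_i(v_j)u_j=0$, there is $u\in F$ such that $u_j=\xi_{i+1}(v_j')u$ for all $j$.
\item Each $\xi_i:V\to F$ is injective.
\end{enumerate}
\end{lem}
\begin{pf}
(1) If $\rho$ has a non-zero linear term, it is part of a set of free generators for $T_i$, so $F$ is a non-commutative power series ring in $n-2$ variables.

Suppose $\rho$ has no linear term. Then $p_{i+1}(v_j')=0$ for all $j$, so the $v_j'$ are a basis for $V_{i+1}$. Moreover, $T_i$ and $F$ have the same $\fm/\fm^2$, so the linear parts of the $\eta(v_j')$ are a basis for $V_i$. Thus the quadratic part $\rho_2$ of $\rho$ is a non-degenerate element of $V_i\otimes V_i$. A free algebra on at least two generators modulo one non-degenerate quadratic relation is a domain \cite{Z}. It is therefore enough to show that the associated graded ring of $F$ is $TV_i/(\rho_2)$.

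Choose a basis $y_1,\ldots,y_{n-1}$ for $V_i$ such that $y_1y_2$ occurs in $\rho_2$ and $y_1^2$ does not. Order words by length and then lexicographically, so that $y_1y_2$ is the least word in $\rho$. Call a word normal if it does not contain $y_1y_2$. Every other word is uniquely $my_1y_2m'$ with $m$ normal, and it is the least word in $m\rho m'$. Hence the normal words and these elements $m\rho m'$ form a topological basis for $T_i$. Write $T_i=N\oplus I'$ for the corresponding decomposition. Since $I'$ is a right ideal, $T_i\rho T_i\subseteq N\rho T_i+I'=I'$, so $I'=I$. The elements $m\rho_2m'$ are linearly independent, so the lowest-degree form of any element of $I$ lies in $(\rho_2)$, as required.

(2) Consider the sums $\sum_m m\rho\, c_m$, where $m$ runs over all words in the $v_j$ and $c_m\in T_i$. They form an ideal, which is closed because it is a continuous image of the linearly compact space $\prod_mT_i$. So it equals $I$, whence $I=\rho T_i+\sum_jv_jI$. Lift $u_j$ to $\tilde u_j\in T_i$. Then $\sum_j v_j\tilde u_j\in\sum_jv_j\big(\eta(v_j')\tilde u+I\big)$ for some $\tilde u$. The result follows because the sum $\sum_j v_jT_i$ is direct.

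(3) Every $\ker\xi_i$ is contained in $V_i$, and has dimension $\le1$ because $\dim\fm/\fm^2\ge n-2$. Suppose $\ker\xi_i\neq0$, and choose the basis so that $\xi_i(v_1)=0$. Apply (2) to $(1,0,\ldots,0)$. Then $u\ne0$, so $\xi_{i+1}(v_j')=0$ for $2\le j\le n-1$. This is impossible because $n-2\ge2$.
\end{pf}

\subsection{The maps $\varphi_i$}
Since consecutive lifts are compatible, there are linear maps
$$
\varphi_i:A\to F,\qquad \varphi_i(z_0z_1\cdots z_{d-1}):=\xi_i(z_0)\xi_{i+1}(z_1)\cdots\xi_{i+d-1}(z_{d-1})\quad(z_j\in V).
$$
They satisfy $\varphi_i(fg)=\varphi_i(f)\varphi_{i+d}(g)$ for $f\in A_d$.

We have $r_q\equiv t_i\otimes(q\cdot p_i)$ modulo $V_i\otimes V$, so $t_iV_{i+1}\subseteq V_iV$ in $A$ by (\ref{eq.onto}). By induction, $A_d=k\,t_it_{i+1}\cdots t_{i+d-1}+V_iA_{d-1}$. Consequently,
\begin{equation}\label{eq.point}
\hbox{if $f\in A_d$ and $\varphi_i(f)\in\fm$, then $f\in V_iA_{d-1}$.}
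\end{equation}

We will prove the following statement for all $d$.
\begin{itemize}
\item[$(S_d)$] If $i\in\ZZ$, $v\in V_i$, $f\in A_d$, and $\varphi_i(f)\in\xi_i(v)F$, then $f\in vA_{d-1}$.
\end{itemize}
The case $v=0$ says that $\varphi_i$ is injective on $A_d$.

\begin{lem}\label{lem.cancel}
Assume $(S_d)$. Let $z_1,\ldots,z_m\in V$ be linearly independent, with $m\ge2$. If $a_j\in A_d$, $u\in F$, and $\varphi_i(a_j)=\xi_i(z_j)u$ for all $j$, then there is $c\in A_{d-1}$ such that $a_j=z_jc$ for all $j$.
\end{lem}
\begin{pf}
Some non-zero combination $z=\sum\lambda_jz_j$ lies in the hyperplane $V_i$. By $(S_d)$, $\sum\lambda_ja_j=zc$ for some $c\in A_{d-1}$. Thus $\xi_i(z)u=\xi_i(z)\varphi_{i+1}(c)$, so $u=\varphi_{i+1}(c)$ by parts (1) and (3) of Lemma \ref{lem.F}. Now $\varphi_i(a_j-z_jc)=0$, and $\varphi_i$ is injective on $A_d$.
\end{pf}

\begin{prop}\label{prop.Sd}
$(S_d)$ holds for all $d\ge0$.
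\end{prop}
\begin{pf}
$(S_0)$ holds because $k\cap\fm=0$. Assume $(S_{d-1})$, and suppose $\varphi_i(f)=\xi_i(v)u_0$. Choose a basis $v_1,\ldots,v_{n-1}$ for $V_i$ such that $v=\epsilon v_1$ with $\epsilon\in\{0,1\}$. By (\ref{eq.point}), $f=\sum v_ja_j$ with $a_j\in A_{d-1}$. By Lemma \ref{lem.F}(2) there is $u\in F$ such that
$$
\varphi_{i+1}(a_1)-\epsilon u_0=\xi_{i+1}(v_1')u,\qquad \varphi_{i+1}(a_j)=\xi_{i+1}(v_j')u\quad(2\le j\le n-1).
$$
Recall that $\sum v_jv_j'=0$ in $A$. If $\epsilon=0$, Lemma \ref{lem.cancel} gives $a_j=v_j'c$ for all $j$, so $f=0$. If $\epsilon=1$, we apply that lemma to the $n-2\ge2$ indices $j\ge2$, and obtain $f=v_1(a_1-v_1'c)$.
\end{pf}

\subsection{Proof of Theorem \ref{thm.chain}}
If $f\in A_d$ and $g\in A_e$ are non-zero, then $\varphi_0(fg)=\varphi_0(f)\varphi_d(g)\ne0$. Hence $A$ is a domain. In particular, the first map in (\ref{eq.res}) is injective.

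Suppose $f:V\to A_d$ satisfies $\sM f=0$. Using (\ref{eq.rho}) with $i=0$, we get $\sum v_jf(v_j')=0$. Apply $\varphi_0$, then Lemmas \ref{lem.F}(2) and \ref{lem.cancel}. This gives $c$ such that $f(v_j')=v_j'c$ for all $j$. The column $g=f-\sfx c$ vanishes on $V_{-2}$, so $g(v)=p_{-2}(v)h$ for some $h\in A$. For every $q\in U$,
$$
0=r_q(g)=(p_{-2}\cdot q)\,h .
$$
Since $p_{-2}\cdot U\neq0$ and $A$ is a domain, $h=0$. Thus $f=\sfx c$, and (\ref{eq.res}) is exact. \hfill$\square$

\section{The classification when $\sfw$ is not stable}\label{sect.unstable}

In this section $n=4$. For a letter $a$ in a basis for $V$, we abbreviate $r_{a^*}$ to $r_a$.

\subsection{Normal forms}

\begin{lem}\label{lem.forms}
A cyclic tensor fails to be stable if and only if it has one of the four forms in Table \ref{main.table}. It has one of the first three forms if and only if some point has rank $\le1$.
\end{lem}
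\begin{pf}
A pair $(P,Q)$ of dimensions $(1,3)$ or $(3,1)$ with $P\cdot Q=0$ exists exactly when some $p\ne0$ has rank $\le1$. In the first three forms $z^*$ is such a point.

Conversely, suppose $\rank(p)\le 1$. If $r_p=\lambda z\otimes z$ with $\lambda\in k$ and $p(z)=1$, take a basis $x,y,u$ for $\ker p$. Otherwise $r_p=x\otimes x$ with $p(x)=0$, or $r_p=x\otimes y$ with $x,y$ independent. In the last case $p(x)y=\sfw(p,p,-)=\sfw(p,-,p)=p(y)x$, so $p(x)=p(y)=0$. In every case we can complete to a basis $x,y,u,z$ with $p=z^*$. Since $\sfw$ is cyclic, $r_p$ determines all its terms that involve $z$. This gives the first three forms.

Now suppose all points have rank $\ge2$, and $P\cdot Q=0$ with $\dim P=\dim Q=2$. If $P=Q$ or $P\cap Q=0$, cyclic invariance gives $r_p\in Q^\perp\otimes Q^\perp$ for all $p\in P$. That is impossible, since a pencil of $2\times2$ matrices has a singular member. So there is a basis $a,b,c,e$ for $V$ with $P^\perp=\spn\{b,c\}$ and $Q^\perp=\spn\{a,c\}$. The condition $P\cdot Q=0$ says that
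\begin{equation}\label{eq.forbidden}
\hbox{no word in $\sfw$, read cyclically, contains $ee$, $eb$, $ae$, or $ab$.}
\end{equation}
Thus $r_e=\alpha ac+\beta cb+\gamma c^2$, and $\alpha\beta\ne0$ because $r_e$ has rank $\geq 2$. Replacing $a$ by $\alpha a+\gamma c$ and $b$ by $-\beta b$ gives the fourth form. Conversely, that form satisfies (\ref{eq.forbidden}).
\end{pf}

\subsection{}
In the next lemma, note that $q\cdot U$ is the span of the right-hand factors of $r_q$.

\begin{lem}\label{lem.ann}
Suppose $A$ is 3-CY. Let $0\ne q\in U$, and let $h\in A_d$ satisfy $(q\cdot U)h=0$.
\begin{enumerate}
\item There is $h'\in A_{d-1}$ such that $vh'=q(v)h$ for all $v\in V$.
\item If $q\cdot q=0$, then $h=0$.
\end{enumerate}
\end{lem}
\begin{pf}
The column $f:v\mapsto q(v)h$ satisfies $r_p(f)=(q\cdot p)h=0$ for all $p$, so (1) follows from the exactness of (\ref{eq.res}). If $q\cdot q=0$, then $q$ vanishes on $q\cdot U$, so $(q\cdot U)h'=0$. By induction on $d$, $h'=0$, and hence $h=0$.
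\end{pf}

\begin{prop}\label{prop.rank1}
If some point has rank $\le1$, then $A$ is not 3-CY.
\end{prop}
\begin{pf}
Suppose $A$ is 3-CY. By Proposition \ref{prop.exact}, no point has rank 0. If $0\neq x^2\in R$, then $x^3\in RV\cap VR=k\sfw$, so some point has rank 0 after all. Hence $\sfw=[zxy]+\sfw'(x,y,u)$. By Lemma \ref{lem.generize} we may extend the base field, keeping it algebraically closed, and assume that the coefficients of $\sfw'$ are algebraically independent.

{\it Step 1: a change of basis.} Let $W=\spn\{x,u\}$ and write
$$
\sfw'=\sfw''+[yq]+[y^2m]+\varepsilon y^3,\qquad \sfw''\in W^{\otimes3},\quad q\in W^{\otimes2},\quad m\in W .
$$
The cyclic tensors in $W^{\otimes3}$ form a 4-dimensional space. The cubes form a twisted cubic in its projectivization, and the secant lines to that curve are dense. So $\sfw''=a_0^3+b_0^3$ for a basis $a_0,b_0$ of $W$, and $x=\lambda a_0+\mu b_0$ with $\lambda\mu\ne0$.

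We can write $q=lx+\alpha a_0^2+\beta b_0^2$ with $l\in W$. Replace $z$ by $z+l$, and put $a=a_0+\alpha y$ and $b=b_0+\beta y$. Then
$$
\sfw=a^3+b^3+[zxy]+[y^2(\gamma a+\delta b)]+\varepsilon'y^3,\qquad x\in\lambda a+\mu b+ky,
$$
where $\gamma a_0+\delta b_0=m-\alpha^2a_0-\beta^2b_0$. The coefficients of $m$ are independent of those of $\sfw''$ and $q$, so $\mu\gamma\ne\lambda\delta$. With respect to the basis $a,b,y,z$,
$$
r_a=a^2+yg,\qquad r_b=b^2+yh,\qquad r_z=xy,
$$
where $g=\lambda z+\gamma y$ and $h=\mu z+\delta y$. The elements $a,b,g,h$ are also a basis for $V$.

{\it Step 2: annihilators.} Let $e\in A$ be homogeneous. By Lemma \ref{lem.ann}(2) for $z^*$, $ye=0$ implies $e=0$. If $ae=ge=0$, Lemma \ref{lem.ann}(1) for $a^*$ gives $e'$ with $ye'=0$ and $ae'=e$, so $e=0$. Likewise, $be=he=0$ implies $e=0$.

{\it Step 3: the element $xz$.} Given a homogeneous $e\in A$, define $f:V\to A$ by
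$$
f(a)=ae,\qquad f(g)=ge,\qquad f(b)=f(h)=0 .
$$
Then $r_a(f)=r_b(f)=0$. Since $(\mu\gamma-\lambda\delta)y=\mu g-\lambda h$ and $xy=0$, we have $r_z(f)=xf(y)=\tau xze$ for a non-zero scalar $\tau$. The identity $\sfx^\sT\sM f=0$ becomes
\begin{equation}\label{eq.xz}
y\,r_y(f)+\tau\, zxze=0 .
\end{equation}
Take $e=1$ and multiply on the left by $x$. This shows that $(xz)^2=0$.

Now suppose $xze=0$. By (\ref{eq.xz}) and Step 2, $r_y(f)=0$. Thus $\sM f=0$, so $f=\sfx c$ for some $c$. Then $bc=hc=0$, so $c=0$. Hence $ae=ge=0$, so $e=0$. Left multiplication by $xz$ is therefore injective, which contradicts $(xz)^2=0$.
\end{pf}

\begin{prop}\label{prop.unstable}
If $\sfw$ is not stable, then $A$ is not 3-CY.
\end{prop}
\begin{pf}
Suppose $A$ is 3-CY. By Proposition \ref{prop.rank1}, all points have rank $\ge2$, so $\sfw$ has the fourth form in Table \ref{main.table}. By (\ref{eq.forbidden}),
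$$
r_e=ac-cb,\qquad r_a\in ka^2+kr_e+cV,\qquad r_b\in kb^2+kr_e+Vc .
$$
The coefficients of $a^2$ and $b^2$ are non-zero because no point has rank $\le1$. Hence $R$ contains
$$
ac-cb,\qquad a^2-cf,\qquad b^2-gc
$$
for some $f,g\in V$.

By Lemma \ref{lem.ann}(2) for $e^*$, $bh=ch=0$ implies $h=0$. Suppose only that $ch=0$. Then $c(bh)=ach=0$ and $b(bh)=gch=0$, so $bh=0$, and therefore $h=0$. Thus left multiplication by $c$ is injective. In $A$,
$$
cfc=a^2c=acb=cb^2=cgc,
$$
so $(f-g)c=0$. Since $R$ contains no tensor of rank one, $f=g$. But then
$$
(a^2-cf)c-(ac-cb)b\;=\;a(ac-cb)+c(b^2-fc)
$$
is a non-zero element of $RV\cap VR$ none of whose words begins with $e$. It is not a multiple of $\sfw$, contrary to Proposition \ref{prop.exact}.
\end{pf}

\section{The classification when $\sfw$ is stable}\label{sect.stable}

In this section $n=4$, $\sfw$ is stable, and $k$ is uncountable. We will show that $\sfw$ has a chain.

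\subsection{}
Every point of $\PP^3$ has rank $\ge2$. Let $Y\subseteq X$ be the closed set of points of rank 2. For $p\in Y$, both $p^+$ and $p^-$ are lines contained in $X$.

\begin{lem}\label{lem.det}
\mbox{}
\begin{enumerate}
\item The maps $p\mapsto p^+$ and $p\mapsto p^-$ are injective on $Y$.
\item If $L\subseteq Y$ is a linear subspace and $p\in L$, then $\sfw(L,p^+,p^-)=0$.
\item $X\ne\PP^3$.
\end{enumerate}
\end{lem}
\begin{pf}
(1) If $p\neq q$ and $p^+=q^+$, then $\spn\{p,q\}\cdot p^+=0$. The other case follows by symmetry.

(2) For $q\in L$ the $3\times3$ minors of $r_p+tr_q$ vanish for all $t$. The vanishing of their linear terms in $t$ says that $r_q(p^+,p^-)=0$.

(3) By (2) and stability, $Y\ne\PP^3$. Suppose $X=\PP^3$. The adjugate of $\sM(p)$ is then a matrix of cubic forms having rank one. By unique factorization it equals $s(p)s'(p)^\sT$, where $s$ and $s'$ are columns of forms whose degrees add to 3. We have $p\cdot s(p)=s'(p)\cdot p=0$. By symmetry we may assume $\deg s\le1$. If $s$ were constant it would be a point of rank 0. So $s:U\to U$ is a non-zero linear map, and the bilinear map $(p,q)\mapsto p\cdot s(q)$ is alternating. If $s$ is invertible, every $r_q$ has even rank, so $Y=X=\PP^3$. If not, then $(\ker s)\cdot s(U)=0$ contradicts stability.
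\end{pf}

\subsection{The case $\dim Y=2$}

\begin{prop}\label{prop.surface}
If $\dim Y=2$, then $\sfw$ has a chain.
\end{prop}
\begin{pf}
Let $H_0\subseteq Y$ be an irreducible surface. The variety $\{(p,q)\mid p\in H_0,\ q\in p^+\}$ is irreducible of dimension 3. By Lemma \ref{lem.det}, its image under $\pr_2$ is a surface $H_1$. Every $q\in H_1$ therefore lies on infinitely many of the lines $p^+$, and these sweep out $H_1$. So $H_1$ is a cone with vertex at each of its points, that is, a plane. It also follows that $q\in Y$ and $q^-\subseteq H_0$. By symmetry the lines $q^-$, $q\in H_1$, sweep out a plane, which must be $H_0$. Continuing in both directions, we obtain planes $H_i\subseteq Y$ such that $H_{i\pm1}$ is the union of the lines $p^\pm$, $p\in H_i$. Let $t_i\in V$ be an equation for $H_i$.

For $0\neq p\in H_i$ the map $H_{i+1}\to V$, $q\mapsto p\cdot q$, has rank one. Non-proportional $p$ give different kernels. Two such maps must have the same image, since otherwise their sum would have rank two. Hence $p\cdot q=g_i(p,q)t$ for some $0\neq t\in V$ and a non-degenerate pairing $g_i$ between $H_i$ and $H_{i+1}$. Since $p\cdot q$ vanishes on both $q^+$ and $p^-$, $t$ is an equation for both $H_{i+2}$ and $H_{i-1}$. Thus $H_{i+3}=H_i$, and for every $p\in U$ the restriction of $r_p$ to $H_{i+1}\times H_{i+2}$ is $t_i(p)$ times a fixed non-degenerate pairing.

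It follows that a point $p\in X-H_i$ has rank 3, and that $p^+\in X-H_{i+1}$ and $p^-\in X-H_{i-1}$. So every point of $X-H_0$ belongs to a chain. It remains to find one.

In suitable bases the matrix of $r_p$ is
$$
\begin{pmatrix}t_0(p)G&a(p)\\ b(p)^\sT&m(p)\end{pmatrix},\qquad G\in\GL(3),
$$
and its determinant is $\det(G)\,t_0^2\,(t_0m-b^\sT G^{-1}a)$. The linear maps $a$ and $b$ are injective on $H_0$ because all points have rank $\ge2$. So $b(p)^\sT G^{-1}a(p')$ is a non-degenerate bilinear form on the 3-dimensional space $H_0$. Such a form is not alternating. The quadratic form $t_0m-b^\sT G^{-1}a$ is therefore not divisible by $t_0$, and has a zero outside $H_0$.
\end{pf}

\subsection{The case $\dim Y\le1$}
Assume now that $\dim Y\le1$. Then $\Gamma$ has pure dimension 2, so it is a complete intersection. If $h_1$ and $h_2$ are the hyperplane classes on $\PP^3\times\PP^3$, then
\begin{equation}\label{eq.six}
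h_1h_2\cdot[\Gamma]=h_1h_2(h_1+h_2)^4=6 .
\end{equation}

Let $\mathcal V$ be the set consisting of the irreducible components of $X$, which we call the {\sf surfaces}, and the one-dimensional components of $Y$, which we call the {\sf curves}. All have their reduced structure. The fibres of either projection $\Gamma\to X$ are lines over $Y$ and points elsewhere. Hence each projection gives a bijection from the set of irreducible components of $\Gamma$ to $\mathcal V$. Define a permutation $S\mapsto S^+$ of $\mathcal V$, with inverse $S\mapsto S^-$, by
$$
\pr_1(Z)^+:=\pr_2(Z)\qquad\hbox{for each component $Z$ of $\Gamma$.}
$$

\begin{lem}\label{lem.curves}
Let $C\in\mathcal V$ be a curve.
\begin{enumerate}
\item $C^+$ and $C^-$ are surfaces, and $\deg C^++\deg C^-=2\deg C$.
\item If $C$ is not a line, then the lines $p^+$, $p\in C$, have no common point, and $\deg C^\pm\ge2$.
\item If $C$ is a line, then $C^+$ and $C^-$ are planes and $\sfw(C,C^+,C^-)=0$.
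\end{enumerate}
\end{lem}
\begin{pf}
(1) $C^\pm$ is the union of the distinct lines $p^\pm$, $p\in C$, so it is a surface. On the normalization of $C$ the spaces $p^\pm$ form rank two bundles $K^\pm$, and there is an exact sequence
$$
0\to K^+\to U\otimes\cO\to V\otimes\cO(1)\to(K^-)^*\otimes\cO(1)\to0 .
$$
Hence $\deg K^++\deg K^-=-2\deg C$. A general point of $C^\pm$ has rank 3, so $\PP(K^\pm)\to C^\pm$ is birational and $\deg C^\pm=-\deg K^\pm$.

(2) If all the $p^+$ pass through $q$, then $C\subseteq q^-$, so $C$ is a line. Suppose $C^+$ is a plane. The $p^+$ form a curve in the dual plane. That curve has degree one because a general point of $C^+$ lies on only one $p^+$. So the $p^+$ have a common point. The same applies to $C^-$ by symmetry.

(3) By (1), $C^\pm$ are planes. If $p\ne q$ lie on $C$, then $C^\pm=p^\pm+q^\pm$. The form $r_p$ vanishes on $p^+\times U$, on $U\times p^-$, and, by Lemma \ref{lem.det}(2), on $q^+\times q^-$. So it vanishes on $C^+\times C^-$.
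\end{pf}

\subsubsection{Runs}
A {\sf run} is a sequence $C,S_1,\ldots,S_j,C'$ of consecutive terms in an orbit of the permutation, in which $C$ and $C'$ are curves (possibly equal) and the $S_i$ are surfaces. By Lemma \ref{lem.curves}(1), $j\ge1$. Let $Z_0,\ldots,Z_j$ be the components of $\Gamma$ joining consecutive terms, and define
$$
s:=\sum_{i=1}^j\deg S_i,\qquad b:=\sum_{i=0}^jh_1h_2\cdot Z_i .
$$
Since $Z_0$ and $Z_j$ are families of lines over $C$ and $C'$, they contribute $\deg C$ and $\deg C'$ to $b$.

\begin{lem}\label{lem.runs}
Every run satisfies $2b>3s$.
\end{lem}
\begin{pf}
(a) {\it Suppose $C$ or $C'$ is a line.} By symmetry we may assume $C$ is. Let $H=C^+$ and $H'=C^-$. If $j=1$, then $s=1$ and $b\ge2$.

Suppose $j\ge2$. By Lemma \ref{lem.curves}(3), $H\cdot H'$ lies in the 2-dimensional space $C^\perp$. So $q^+$ meets $H'$ for every $q\in H$. Hence $H^+=H'$, and the run is $C,H,H',C$. Furthermore, $\Gamma\cap(H\times H')$ is cut out in $H\times H'$ by two bilinear equations, so its components are components of $\Gamma$. A component other than $Z_1$ would have two curves as its projections, which Lemma \ref{lem.curves}(1) forbids. Thus $(h_1+h_2)^2$ is a multiple of the class of $Z_1$ in $\PP^2\times\PP^2$. Intersecting with $h_1^2$ shows that the multiple is 1. So $h_1h_2\cdot Z_1=2$, which gives $b=4$ and $s=2$.

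In the remaining cases neither $C$ nor $C'$ is a line, so $C^\pm$ and $(C')^\pm$ have degree $\ge2$.

(b) {\it Suppose $j=1$.} By Lemma \ref{lem.curves}(1), $2\deg C\ge s+2$ and $2\deg C'\ge s+2$. So $b\ge s+2$, which suffices if $s\le3$. If $s=4$, then $S_1$ is the only surface, so $\deg C=\deg C'=4$ and $b=8$.

(c) {\it Suppose $j\ge2$.} Since $X$ is a quartic, $j=2$ and $X$ is the union of two quadrics $S_1$ and $S_2$. There is then no other run, so $C=C'$ is the only curve. It is a conic by Lemma \ref{lem.curves}(1). We have $s=4$ and $b=4+h_1h_2\cdot Z_1$, so we must show that $h_1h_2\cdot Z_1\ge3$.

Suppose not. On a resolution of the rational surface $Z_1$ we have $h_1^2=h_2^2=2$ and $h_1h_2\le2$. By the Hodge index theorem $h_1$ and $h_2$ are numerically, hence linearly, equivalent. Irreducible quadric surfaces are normal, so both projections are given by complete linear systems. Hence $Z_1=\{(p,\theta p)\mid p\in S_1\}$ for some $\theta\in\GL(U)$. If $\Phi$ is an equation for $S_1$, it follows that
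$$
p\cdot\theta p=\Phi(p)v\qquad\hbox{for all }p\in U,
$$
where $v\in V$. Since $X\neq\PP^3$, $v\neq0$.

For $q\in U$ let $\beta_q(p,p'):=\sfw(q,p,\theta p')$. This form has the same rank as $q$, and $\beta_q(p,p)=\Phi(p)q(v)$. It is alternating for $q$ in the plane $\Pi=v^\perp$. The zero locus of its Pfaffian on $\Pi$ is contained in $Y$ and has positive dimension, so it contains $C$. Thus $C$ spans $\Pi$.

By Lemma \ref{lem.curves}(2), $S_1$ is not a cone. So it is smooth, and the lines $q^+$, $q\in C$, form one of its rulings. Let $L$ be a line in the other ruling. For $q\in C$, the line $L$ meets the radical $q^+$ of the alternating form $\beta_q$, so $\beta_q|_L=0$. Hence $\beta_q|_L=0$ for all $q\in\Pi$.

Fix $q_0\notin\Pi$. The form $\beta_{q_0}|_L$ is alternating because $\Phi|_L=0$. As $L$ varies in its ruling, these forms give a section of the line bundle $\wedge^2L^*$ on $\PP^1$. That bundle has positive degree, so the section vanishes at some $L$. For this line, $L\cdot\theta L=0$, which contradicts stability.
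\end{pf}

\begin{prop}\label{prop.curve}
If $\dim Y\le1$, then $\sfw$ has a chain.
\end{prop}
\begin{pf}
By Lemma \ref{lem.orbit}, it suffices to find an orbit in $\mathcal V$ consisting of surfaces. Suppose there is none. Then each surface, and each component of $\Gamma$, belongs to exactly one run. Both projections $\Gamma\to X$ are isomorphisms over the points of rank 3. So, within a run, the multiplicities of $Z_0,\ldots,Z_j$ in $\Gamma$ and of $S_1,\ldots,S_j$ in $X$ all have the same value, say $m$. Summing over the runs, we get $\sum ms=\deg X=4$, and $\sum mb=6$ by (\ref{eq.six}). Thus $\sum m(2b-3s)=0$, contradicting Lemma \ref{lem.runs}.
\end{pf}

\subsection{Proof of Theorem \ref{thm.main}}
If $\sfw$ is not stable, apply Proposition \ref{prop.unstable}. Suppose $\sfw$ is stable. By the Nullstellensatz it remains stable over an uncountable algebraically closed extension $K$ of $k$. It has a chain over $K$ by Lemma \ref{lem.det}(3) and Propositions \ref{prop.surface} and \ref{prop.curve}. By Theorem \ref{thm.chain}, $J(\sfw)\otimes K$ is a 3-CY domain, and therefore so is $J(\sfw)$. \hfill$\square$

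\section{What happens with more generators?}

\subsection{Proof of Theorem \ref{thm.generic}}
We may assume $k$ is uncountable. The fibre of either projection $\Gamma\to X$ over a point of rank $n-j$ has dimension $j-1$. By (\ref{eq.generic}), the part of $\Gamma$ where some coordinate has rank $\le n-2$ has dimension $\le n-3$, so it contains no component of $\Gamma$.

Let $Z_0$ be a component of largest dimension. The closure of the set of pairs $(p,p^+)$, with $p\in\pr_2(Z_0)$ of rank $n-1$, is irreducible of the same dimension. So it is a component $Z_1$ of largest dimension, and $\pr_1(Z_1)=\pr_2(Z_0)$. Repeating this in both directions gives a sequence to which Lemma \ref{lem.orbit} applies. By Theorem \ref{thm.chain}, $J(\sfw)$ is a 3-CY domain.

Condition (\ref{eq.generic}) is open by semicontinuity of fibre dimension. To see that it can be satisfied, fix $p\ne0$. As $\sfw$ varies, $r_p$ runs over a linear space of matrices that contains all symmetric matrices. The symmetric matrices of rank $\le n-j$ have codimension $j(j+1)/2\ge j+1$ among the symmetric ones. So the cone of $\sfw$ for which $\rank(p)\le n-j$ has codimension $\ge j+1$. The set of pairs $(\sfw,p)$ with $\rank(p)\le n-j$ therefore has codimension $\ge j+1$, and its fibre over a general $\sfw$ has dimension $\le n-2-j$. \hfill$\square$

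\subsection{Two examples}
Order a basis for $V$, and order words of equal length lexicographically. We call the largest word in $r_{x_j}$ a {\sf leading word}.

\begin{lem}\label{lem.PBW}
Suppose that there are $n$ distinct leading words, and that some letter begins none of them. Suppose also that there is exactly one word $abc$ for which $ab$ and $bc$ are both leading, and that it is not a cube. Then $J(\sfw)$ is 3-CY.
\end{lem}
\begin{pf}
Exactly $n^3-2n^2+1$ words of length 3 contain no leading word, and they span $A_3$. On the other hand, $\dim A_3\ge n^3-2n^2+1$ because $\sfw\in RV\cap VR$. So the only ambiguity resolves. By the diamond lemma \cite{Be}, the words containing no leading word form a basis for $A$. No word of length 4 has all its subwords of length 2 leading, so inclusion-exclusion shows that the Hilbert series of $A$ is $(1-nt+nt^2-t^3)^{-1}$.

Left multiplication by a letter that begins no leading word is injective, so the first map in (\ref{eq.res}) is injective. Exactness at the one remaining place now follows by counting dimensions.
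\end{pf}

\subsection{Proof of Theorem \ref{thm.sharp}}

\subsubsection{}
For $n=5$, take letters $y>b>e>f>x$ and
$$
\sfw=[e(xb-yx)]+[f(yb-xy)] .
$$
The relations, with their leading words underlined, are
$$
xb-\underline{yx},\qquad \underline{yb}-xy,\qquad \underline{ex}+fy,\qquad be-ey-\underline{yf},\qquad \underline{bf}-xe-fx .
$$
The only overlap is $ybf$, and $x$ begins no leading word, so $J(\sfw)$ is 3-CY. In $\sfw$ the letters $e$ and $f$ are followed only by $x$ or $y$. Hence
$$
\spn\{e^*,f^*\}\cdot\spn\{e^*,f^*,b^*\}=0,
$$
and $\sfw$ is not stable.

\subsubsection{}
For $n\ge6$, take letters $a>x>b>c>y_1>\cdots>y_{n-5}>z$ and
$$
\sfw=[abc]-[acb]+[cx^2]+[zxy_1]+\sum_{i=1}^{n-5}[ay_i^2].
$$
The relations are
\begin{gather*}
\underline{bc}-cb+\textstyle\sum_i y_i^2,\qquad ca-\underline{ac},\qquad \underline{ab}-ba+x^2,\qquad \underline{xc}+cx+y_1z,\\
\underline{xy_1},\qquad \underline{ay_1}+y_1a+zx,\qquad \underline{ay_i}+y_ia\quad(i\ge2).
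\end{gather*}
The only overlap is $abc$, and $z$ begins no leading word, so $J(\sfw)$ is 3-CY. Since $r_z=xy_1$ has rank one, $J(\sfw)$ is not a domain and $\sfw$ is not stable. \hfill$\square$

\end{document}
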